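\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\head}[1]{\vspace{1cm}\noindent{\bf #1}\par\nopagebreak\medskip}
\begin{document}

\begin{center}
{\large\bf Area Theorem and Cube Root Laws\\ for Detuned Light in Two-Photon Coherent Medium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{center}{\Large\bf ABSTRACT}\end{center}

Propagation of light near half the excitation energy of a coherent $\Lambda$-type medium is analyzed for pulses of arbitrary phase, with saturation and Stark shift included. The known analytic results on pulse splitting, compression and self-induced transparency require a phase locked to the two-photon resonance. We remove this restriction and find a different behavior in long targets. For an absorber we prove an area theorem valid for every input of finite energy. Only parts of constant phase and of area $2\pi$ survive, so that an arbitrarily small detuning leads to complete absorption of a soliton. For a wide class of detuned or chirped pulses the area decreases with the distance $x$ as $x^{-1/3}$ in the absorber. In the amplifier it grows as $x^{1/3}$, whereas a phase locked pulse never gains as much as $2\pi$. When the detuning has one sign, the coefficients of both laws and of the self-induced phase are obtained exactly. They depend on the input only through one conserved integral. Consequences for the trigger pulse of paired superradiance are outlined.

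\newpage

\head{I \; Introduction}

Paired superradiance (PSR), the macro-coherent emission of two photons from a metastable level, is triggered by light of half the level spacing. Its theory therefore starts from the propagation of this light in a long target. Yoshimura \cite{yoshimura} integrated the one-mode Maxwell-Bloch equation of the effective $\Lambda$-model \cite{narducci} and obtained splitting into $2\pi$ pulses, unlimited compression, and solitons. In that solution the two-photon detuning $\Omega$, including the time derivative of the field phase, is set to zero. This is a condition on the incident pulse, and it fails for any mistuned or chirped laser.

The two-photon area theorem and the Lorentzian $2\pi$ pulse go back to Belenov, Poluektov and their collaborators, who also studied special phase modulated solutions \cite{poluektov}. Steudel and Kaup \cite{steudel-kaup} gave the general solution for purely amplitude modulated pulses. With phase modulation the system still has a Lax pair \cite{lax}, and Kamchatnov and Steudel \cite{kamchatnov} obtained its periodic waves and their Whitham theory. At weak excitation it reduces to second harmonic generation. There Kaup and Steudel discussed asymptotics by means of virtual solitons, and Sakhnovich solved the initial-boundary problem by an inverse spectral procedure \cite{shg}. Later work on PSR has concentrated on counter-propagating modes, treated numerically, statically or after linearization \cite{psr}. To our knowledge the output of a long target has not been determined for a general phase modulated pulse.

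Our aim here is three-fold: (1) to prove an area theorem for the absorber that covers all pulses of finite energy, (2) to prove that smooth detuning or chirp leads to cube root laws in both absorber and amplifier, and (3) to compute their coefficients when the pulse stays on one side of the resonance. The last result for the pulse area $\theta$ is
\[
\theta\simeq\frac{3N^2}{2X}\quad\text{(absorber)},\qquad
\theta\simeq3\sqrt3\,N\quad\text{(amplifier)},\qquad
N=\Big(\frac{XP^2}{4}\Big)^{1/3}.
\]
Here $X$ is the dimensionless target length, and $P=\int\sqrt{\omega_R|\Omega|}\,dt$ is computed from the two-photon Rabi frequency $\omega_R$ and the detuning of the input. No weak field or adiabatic approximation is made. As in \cite{yoshimura}, we treat one propagating mode and ignore relaxation.

The remaining sections are: II Effective two level model with the field phase retained, III Linear problem and spectral form of the pulse area, IV Area theorem and fate of solitons, V Cube root laws, VI Outlook for triggered PSR. The longer proofs are in three appendices, VII--IX.

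We use units with $\hbar=c=1$. The letter $C$ denotes constants that may depend on the input pulse and on atomic parameters, but not on the distance.

\head{II \; Effective two level model with the field phase retained}

Write the field as ${\cal E}e^{i\omega(t-x)}+{\rm c.c.}$ with $\omega=E_{eg}/2$ exactly, so that any mistuning is contained in the envelope ${\cal E}$. After elimination of the upper levels \cite{yoshimura,narducci}, the amplitudes and the envelope obey
\begin{gather*}
\dot c_e=i(\mu_{ee}|{\cal E}|^2c_e+\mu\bar{\cal E}^2c_g),\qquad
\dot c_g=i(\mu_{gg}|{\cal E}|^2c_g+\mu{\cal E}^2c_e),\\
(\partial_t+\partial_x){\cal E}=-\frac{i\omega n}{2}\Big[(\mu_{ee}|c_e|^2+\mu_{gg}|c_g|^2){\cal E}+2\mu\,\bar c_ec_g\bar{\cal E}\Big].
\end{gather*}
Here $\mu=\mu_{ge}>0$, $n$ is the number density, and the last line is the Maxwell equation with the polarization of the same effective Hamiltonian. Define
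\begin{gather*}
\alpha=\omega\mu n,\qquad \gamma=\frac{\mu_{ee}-\mu_{gg}}{2\mu},\qquad \Lambda=\sqrt{1+\gamma^2},\\
q=2\mu\Lambda{\cal E}^2,\qquad r=-2i\bar c_ec_g,\qquad w=|c_e|^2-|c_g|^2 .
\end{gather*}
We use the retarded time $\tau=t-x$, then measure $x$ in units of $1/\alpha$, and remove the constant refractive index by a common phase factor in $q$ and $r$. The Maxwell-Bloch equation becomes
\begin{equation}
\partial_xq=r|q|-i\gamma wq,\qquad
\Lambda\partial_\tau r=wq-i\gamma|q|r,\qquad
\Lambda\partial_\tau w=-\Re(r\bar q),
\label{mb}
\end{equation}
with $|r|^2+w^2=1$. At $\tau=-\infty$ we take $r=0$ and $w=w_0$, where $w_0=-1$ for the absorber and $w_0=1$ for the amplifier. The input $q(0,\tau)$ is any integrable function.

The Bloch vector is a Lipschitz function of $q$, from $L^1$ to $L^\infty$, and $|\partial_xq|\le(1+|\gamma|)|q|$. Picard iteration in $L^1$ thus gives a unique global solution, forward and backward in $x$. The same is true for any initial medium state continuous in $x$.

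Put $q=\omega_Re^{i\phi}$, $\Omega=\partial_\tau\phi$ and $X=x/\Lambda$. The area function is proportional to the energy that has passed:
\begin{equation}
\theta(x,\tau)=\int_{-\infty}^\tau\omega_R\,d\tau',\qquad \partial_x\theta=\Lambda(w_0-w).
\label{area}
\end{equation}
We write $\theta(x)=\theta(x,\infty)$ and $\tilde\theta=\theta(0)$. By causality, a result on $\theta(x)$ gives one on $\theta(x,\tau)$ when applied to the input cut off at $\tau$.

With $re^{-i\phi}=u+iv$, eq.(\ref{mb}) gives, for a differentiable phase,
\begin{equation}
\partial_x\omega_R=u\,\omega_R,\qquad \partial_x\phi=v-\gamma w,\qquad \partial_\tau(v-\gamma w)=-\Omega u .
\label{polar}
\end{equation}
Hence $\partial_x\Omega=-u\Omega$, and $\omega_R\Omega$ is independent of $x$. We claim no novelty for this conservation law. (The equation for $\Omega$ printed in Appendix I of \cite{yoshimura} has a different coefficient, which is immaterial at $\Omega=0$.) In particular
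\begin{equation}
P=\int\sqrt{\omega_R|\Omega|}\;d\tau
\label{P}
\end{equation}
is a constant of propagation.

For $\Omega\equiv0$ one finds $w=w_0(\gamma^2+\cos\theta)/\Lambda^2$, and eq.(\ref{area}) integrates to
\begin{equation}
\cot\frac{\theta(x,\tau)}2=\cot\frac{\theta(0,\tau)}2-w_0X .
\label{locked}
\end{equation}
Its $\tau$-derivative is the absorber and amplifier solution of \cite{yoshimura}, with $X$ in place of $\alpha x$. The area never crosses a multiple of $2\pi$, and it approaches one at the rate $1/X$.

\head{III \; Linear problem and spectral form of the pulse area}

We use the Lax pair of two-photon propagation \cite{lax,kamchatnov} in the following form. Let $\zeta$ be a complex parameter, $\beta=\gamma/\Lambda$, $\kappa=1/(\zeta-\beta)$, and let $\lambda=\sqrt{\zeta^2-1}\sim\zeta$ have its cut on $[-1,1]$. Set
\[
U=-\frac i2\begin{pmatrix}\zeta|q|&-\lambda q\\ \lambda\bar q&-\zeta|q|\end{pmatrix},\qquad
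V=\frac12\begin{pmatrix}i(\kappa/\Lambda-\gamma)w&\kappa\lambda r\\ \kappa\lambda\bar r&-i(\kappa/\Lambda-\gamma)w\end{pmatrix}.
\]
By eq.(\ref{mb}), the first row of $\partial_xU-\partial_\tau V+[U,V]$ consists of
\[
\tfrac i2\Re(r\bar q)\,[\kappa(\Lambda^{-2}+\lambda^2)-\zeta-\beta],\qquad
\tfrac i2\lambda|q|r\,[1-\kappa(\zeta-\beta)] .
\]
Both vanish, since $\Lambda^{-2}=1-\beta^2$. The second row vanishes in the same way.

Let $F$ and $T$ be the transfer matrices of $\partial_\tau\psi=U\psi$ across the whole pulse, at the entrance and at the distance $x$. Let $\Phi_0$ and $\Phi$ be the transfer matrices of $\partial_x\psi=V\psi$ from $0$ to $x$, before and after the pulse. Compatibility gives
\begin{equation}
\Psi\equiv T\Phi_0=\Phi F,\qquad \Phi_0=\exp\big[\tfrac i2w_0(X\kappa-\gamma x)\sigma_3\big].
\label{factor}
\end{equation}
All these matrices have the form
\begin{equation}
M=\begin{pmatrix}a&\lambda c^*\\ \lambda c&a^*\end{pmatrix},\qquad aa^*-\lambda^2cc^*=1,\qquad a^*(\zeta)\equiv\overline{a(\bar\zeta)} .
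\label{form}
\end{equation}
For $F$ and $T$ the functions $a,c$ are entire. For $\Phi$ they are analytic except at $\zeta=\beta$, and $\Phi$ is regular at infinity.

As the norm of a matrix or a vector we take the largest modulus of an entry. Then $\log\|M\|$ is subharmonic where $a,c$ are analytic, it is even under $\zeta\to\bar\zeta$, and $\|M^{-1}\|=\|M\|$. For real $|\zeta|\ge1$ one has $\|M\|=|a|\ge1$ and $|\lambda c|<|a|$. For $T$,
\begin{equation}
a(\pm1)=e^{\mp i\theta(x)/2}.
\label{ends}
\end{equation}

Equation (\ref{ends}) fixes the area only modulo $2\pi$. To recover all of it we need two definitions. A time interval of positive area is {\it flat} if $e^{i\phi}$ is constant on it, almost everywhere where $q\neq0$. A pulse is {\it reduced} if it has no flat interval of area $2\pi$.

Take the area function $s$ as the time variable, and denote $d/ds$ by a prime. Any solution $(a,\lambda c)$ of $\partial_\tau\psi=U\psi$ satisfies
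\begin{equation}
a=e^{i\phi}(\zeta c+2ic'),\qquad a'=e^{i\phi}(\zeta c'-ic/2).
\label{ac}
\end{equation}
For the initial values $a=1$, $c=0$, differentiation verifies the identity
\begin{equation}
Q\equiv|a|^2-(|\zeta|^2-1)|c|^2=1+\Im\zeta\int_0^s(4|c'|^2-|c|^2)\,ds .
\label{Q}
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it For a reduced pulse there is $R_0>1$ such that $a(s,\zeta)\ne0$ for all $s$, whenever $\Im\zeta\ge0$ and $|\zeta|\ge R_0$. If there is no flat interval at all, $R_0$ can be chosen so that $Q\ge1$ there. The area of a reduced pulse equals the increment of $\arg a$ along the path that runs from $1$ to $R_0$, over the upper semicircle to $-R_0$, and on to $-1$.}

\medskip\noindent{\it Proof.} For real $\zeta$ we have $Q=1$. Suppose that $Q(s_j,\zeta_j)<1$ with $\Im\zeta_j>0$ and $\zeta_j\to\infty$; this holds in particular if $a(s_j,\zeta_j)=0$. Rescale the solutions so that
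\[
\int_0^{s_j}|c_j|^2=1>4\int_0^{s_j}|c_j'|^2 .
\]
Since $c_j(0)=0$, this forces $s_j>\pi$. By eq.(\ref{ac}) both $c_j$ and $a_j/\zeta_j$, continued as constants beyond $s_j$, are bounded in $H^1$. A subsequence has $s_j\to s_*$ and converges uniformly, and weakly in $H^1$, to functions $c,A$. On $(0,s_*)$ they satisfy
\[
A=e^{i\phi}c,\qquad A'=e^{i\phi}c',\qquad \int|c|^2=1\ge4\int|c'|^2 .
\]
On each component of $\{c\ne0\}$ we get $(A/c)'=0$, so the component is flat. This proves the statement on $Q$.

If $a(s_j,\zeta_j)=0$, then $|c(s_*)|=|A(s_*)|=0$, and $c$ vanishes at both ends of every component. For a reduced pulse every component is shorter than $2\pi$. Wirtinger's inequality then gives $\int|c|^2<4\int|c'|^2$, a contradiction.

The increment of $\arg a(s,\cdot)$ along the path is therefore continuous in $s$. It vanishes at $s=0$ and equals $s$ modulo $2\pi$ by eq.(\ref{ends}), so it equals $s$. $\Box$

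\head{IV \; Area theorem and fate of solitons}

We first show that flat intervals propagate as such. Suppose $(\tau_1,\tau_2)$ is flat at one value of $x$. Define $\phi(x)$ by the second of eqs.(\ref{polar}), using the medium state at $\tau_1$. With this phase, solve the Bloch equation and $\partial_x\omega_R=u\omega_R$ on the interval. The third of eqs.(\ref{polar}) shows that the phase equation then holds on the whole interval. By uniqueness this is the true solution, and the interval is flat for every $x$.

During a flat interval the Bloch vector rotates about a fixed axis, through an angle equal to the area $\vartheta$ of the interval. Thus $d\vartheta/dx=\Lambda[w(\tau_1)-w(\tau_2)]$ is a smooth function of $\vartheta$ that vanishes at $2\pi$. A flat interval of area $2\pi$ therefore keeps this area and returns each atom to the state in which it found it. We may {\it delete} it, that is, set $q=0$ on it, without affecting the rest of the pulse. It also follows that a reduced pulse stays reduced.

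Starting from any input, delete flat intervals of area $2\pi$ one after another. After a number $m\le\tilde\theta/2\pi$ of steps the remainder is reduced.

\medskip\noindent{\bf Theorem 1.} {\it In the absorber, for every input of finite energy and every $\gamma$,}
\[
\lim_{x\to\infty}\theta(x)=2\pi m .
\]
{\it In particular, the pulse is completely absorbed if and only if it is reduced.}

\medskip
By the preceding argument it remains to prove $\theta(x)\to0$ for reduced pulses. This is done in Appendix II.

For a phase locked input, $m$ is the integer part of $\tilde\theta/2\pi$, in agreement with eq.(\ref{locked}). Now multiply that input by $e^{i\Omega\tau}$ with a constant $\Omega\ne0$. The change is arbitrarily small in $L^1$ for small $\Omega$, but no flat interval is left, and $m=0$. Hence the solitons of the absorber are unstable, and so are the compressed $2\pi$ pulses of eq.(\ref{locked}). The medium eventually takes all their energy, without any help from relaxation or from backward emission.

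\head{V \; Cube root laws}

We call an input {\it regular} if it has the following properties. It is continuous and non-zero on an open time interval, possibly infinite, and vanishes outside. On that interval $\Omega$ is continuous and has finitely many zeros. Finally, with $s=\theta(0,\tau)$,
\begin{equation}
|\phi'(s)|=\frac{|\Omega|}{\omega_R}\le C\,[s(\tilde\theta-s)]^{-b}\qquad\text{for some } 1<b<2 .
\label{regular}
\end{equation}
Then $0<P<\infty$. Gaussian, hyperbolic secant and rectangular pulses of any strength are regular whenever $\Omega(\tau)$ is a non-zero polynomial.

\medskip\noindent{\bf Theorem 2.} {\it Let the input be regular, and put $N=(XP^2/4)^{1/3}$.

(a) For all large $x$,
\begin{align*}
C^{-1}X^{-1/3}&\le\theta(x)\le CX^{-1/3}&&\text{in the absorber},\\
C^{-1}X^{1/3}&\le\theta(x)\le CX^{1/3}&&\text{in the amplifier}.
\end{align*}

(b) If $\Omega$ does not change sign, then as $x\to\infty$
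\begin{align}
\theta(x)&=\frac{3N^2}{2X}\,(1+o(1))&&\text{in the absorber},\label{abs law}\\
\theta(x)&=3\sqrt3\,N\,(1+o(1))&&\text{in the amplifier}.\label{amp law}
\end{align}
At each time $\tau$ inside the pulse the same laws hold for $\theta(x,\tau)$, with the integral {\rm(\ref{P})} stopped at $\tau$. With this value of $N$ the phase, followed continuously in $x$, obeys
\begin{equation}
\frac{\phi(x,\tau)+\gamma w_0x}{N}\longrightarrow
\pm\begin{cases}3&\text{in the absorber},\\ 3(\sqrt3-1)&\text{in the amplifier},\end{cases}
\label{phase law}
\end{equation}
where $\pm$ is the sign of the detuning.}

\medskip
The absorber part of (a) is proved in Appendix II, and the rest in Appendix III. The method is to compare the two factorizations in eq.(\ref{factor}) at $|\zeta|\sim X^{2/3}$. On this scale the exponent $X/\zeta$ of the medium balances the exponent $P\sqrt\zeta$ of the input.

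The absorber law has a simple heuristic explanation, which is not used in the proof. Self-phase modulation drives the pulse away from resonance, and the atoms then follow it adiabatically, with $v\approx\omega_R/(\Lambda\Omega)$. Since $\omega_R\Omega$ is conserved, $\hat\phi=\phi-\gamma x$ obeys $\partial_X\hat\phi\,(\partial_P\hat\phi)^2=1$. The similarity solution is $\hat\phi=3N$, and $\theta=\int dP/\partial_P\hat\phi$ reproduces eq.(\ref{abs law}). The theorem shows that even an intense, nearly resonant pulse ends up with this area and phase.

For a Gaussian $\omega_R\propto e^{-\tau^2/\Delta^2}$ with constant detuning,
\[
P^2=2\sqrt\pi\,\tilde\theta\,|\Omega|\Delta .
\]
For the Ba D-state, ref.\cite{yoshimura} gives $|\gamma|\approx2.3$ and $\alpha L\approx0.024\,nL/(10^{16}{\rm cm}^{-2})$. A target with $n=10^{18}{\rm cm}^{-3}$ and length $L=1$ m has $X\approx96$. For $\tilde\theta=2\pi$ and $|\Omega|\Delta=1$ one finds $N\approx8$. The leading terms are then $\theta\approx1$ in the absorber and $\theta\approx42$ in the amplifier, while the tuned pulse keeps $\theta=2\pi$ in both. These numbers only indicate the scale, since we have not estimated the $o(1)$ corrections.

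\head{VI \; Outlook for triggered PSR}

It was proposed in \cite{yoshimura} to form solitons by splitting of the trigger, and to suppress the PSR background to neutrino pair emission both by these solitons and by a mistuned trigger. Theorem 1 shows that the two requirements conflict in a sufficiently long absorber, where a mistuned trigger leaves no soliton.

In an inverted target mistuning has the opposite effect. The energy that a phase locked trigger extracts is bounded independently of the target length, whereas a regular detuned trigger extracts an energy growing as $(nL)^{1/3}$. Rate estimates for a mistuned trigger in a long target should therefore not be based on eq.(\ref{locked}).

Our theorems concern eq.(\ref{mb}). In a real target they apply only while relaxation is negligible and the self-induced frequency shift is small compared with the level spacings. We have not determined the coefficients for a detuning that changes sign. Targets with initial coherence and the back reaction of the counter-propagating mode also remain to be treated.

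\head{VII \; Appendix I \; Input matrix at large spectral parameter}

Throughout the appendices we put
\begin{equation}
\zeta=\beta+Rz,\qquad y=\Im z,\qquad N=\frac{X}{2R},\qquad h=\frac{y}{|z|^2}.
\label{scale}
\end{equation}
Then $\Phi_0=\exp[iw_0(N/z-\gamma x/2)\sigma_3]$, and its $11$ entry has modulus $e^{w_0Nh}$. For regular inputs we always take $R=(X^2/2P^2)^{1/3}$. This gives $N=P\sqrt{R/2}$, the number in Theorem 2.

We repeatedly use the following compactness theorem \cite{analysis}. A sequence of subharmonic functions, locally bounded above in a domain, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. A continuous upper bound for the limit holds for the subsequence on compact sets, up to $o(1)$. Limits of logarithms below are meant in this sense.

\begin{itemize}
\item{\bf Arbitrary pulses}

For every pulse of finite energy,
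\begin{equation}
\log\|F\|=o(|\zeta|)\qquad(\zeta\to\infty).
\label{type}
\end{equation}
Indeed, in the variable $s$ the coefficient matrix is $\zeta$ times a nilpotent matrix depending on $e^{i\phi}$, plus a bounded matrix. Approximate $e^{i\phi}$ within $\epsilon^2$ in $L^1$ by a unimodular step function. On each step choose a basis, of condition number $O(1/\epsilon)$, in which the nilpotent matrix has norm $\epsilon$. Gronwall's inequality gives $\log\|F\|\le C\epsilon|\zeta|+C_\epsilon$.

\item{\bf Regular pulses}

The next lemma is a WKB estimate. Let $F[s_1,s_2]$ be the transfer matrix of the part $s_1<s<s_2$ of the input, and put
\[
{\cal G}[s_1,s_2]=\int_{s_1}^{s_2}\Re\sqrt{-\zeta\phi'/2}\;ds ,
\]
with the principal square root.

{\bf Lemma 2.} {\it For a regular input, $\log\|F[s_1,s_2]\|\le C(1+|\zeta|^{1/2})$ for all $\zeta$. Uniformly in closed sectors of the open upper half plane,}
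\[
\log\|F[s_1,s_2]\|\le{\cal G}[s_1,s_2]+o(|\zeta|^{1/2}),\quad
\log|a(s,\zeta)|={\cal G}[0,s]+o(|\zeta|^{1/2}).
\]

{\it Proof.} Put $\zeta=\rho^2e^{i\vartheta}$. From eq.(\ref{ac}),
\[
c''+i\phi'c'+(\tfrac14+\tfrac12\zeta\phi')c=0 .
\]
Consider an interval of length $l$ on which $|\phi'|\le\Gamma$, where $1\le\Gamma\le C\rho^2$. Gronwall's inequality for the vector $(c,\,c'/(\rho\sqrt\Gamma))$ bounds the logarithmic norm of its transfer matrix by $Cl\rho\sqrt\Gamma+C\log\rho$.

Apply this to dyadic intervals between $s=\rho^{-2/b}$ and $s=\delta$, using eq.(\ref{regular}). Below $\rho^{-2/b}$ use the trivial bound $C\rho^{2-2/b}=o(\rho)$. The interval $(0,\delta)$ thus contributes at most $C\delta^{1-b/2}\rho+o(\rho)$, and so does the other end of the pulse. Small neighborhoods of the zeros of $\phi'$ likewise contribute an arbitrarily small multiple of $\rho$. The same bounds hold for the inverse matrices.

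There remain finitely many closed intervals with $\phi'\ne0$. Each contributes $O(\rho)$, which proves the first claim. On such an interval $Y=(c,c'/\rho)$ satisfies
\[
Y'=\rho\left[\begin{pmatrix}0&1\\ k^2&0\end{pmatrix}+O(1/\rho)\right]Y,\qquad k=\sqrt{-e^{i\vartheta}\phi'/2},
\]
and $\Re k$ is bounded away from zero in the sector. Approximate the eigenvectors $(1,\pm k)$ within $\epsilon$ by smooth functions of $s$. The components $Z_\pm$ in this basis obey $Z'=\rho[k\sigma_3+O(\epsilon)]Z$ for large $\rho$. This gives the upper bound.

For the lower bound, Lemma 1 and eq.(\ref{ac}) give
\[
0<Q=4\rho^3\big[\Im(e^{i\vartheta}Y_1\bar Y_2)+O(\|Y\|^2/\rho)\big].
\]
For either sign of $\phi'$ the form $\Im(e^{i\vartheta}Y_1\bar Y_2)$ is strictly negative on $(1,-k)$. Hence $|Z_-|\le C|Z_+|$ throughout the interval, with $C$ independent of small $\epsilon$. Therefore $(\log|Z_+|)'\ge\rho(\Re k-C\epsilon)$. Finally, $Q>0$ makes $|a|$ comparable to the norm of the column $(a,\lambda c)$. $\Box$

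\item{\bf The decaying solution}

In the variable $z$, Lemma 2 says that $N^{-1}\log|F_{11}|$ and $N^{-1}\log\|F\|$ tend, locally uniformly for $y>0$, to
\[
g=\frac{P_+\Re\sqrt{-z}+P_-\Re\sqrt z}{P}.
\]
Here $P_\pm$ are the parts of $P$ with $\pm\Omega>0$. Define
\[
f=F_{12}/F_{11},\qquad \eta=(-f,1)^{\rm T},\qquad\text{so that}\quad F\eta=(0,1/F_{11})^{\rm T}.
\]
Let $\hat F=F[0,s]$ be the matrix of an initial part of the input, and $\hat g=\lim{\cal G}[0,s]/N$. Since $\hat F\eta=F[s,\tilde\theta]^{-1}F\eta$,
\begin{equation}
\|\hat F\eta\|\le e^{-N\hat g+o(N)} .
\label{decay}
\end{equation}

We have $|f|\le e^{o(N)}$ locally uniformly, and we claim that
\begin{equation}
N^{-1}\log|f|\to0\qquad\text{in } L^1_{\rm loc}(y>0).
\label{f}
\end{equation}
Choose the initial part so short that $\phi'$ has one sign on it. Then $\hat g$ is positive and harmonic in the plane slit along a real half axis. The limits of $N^{-1}\log|\hat F_{jk}|$ are at most $\hat g$. That of $\hat F_{11}$ equals $\hat g$ for $y>0$, and hence in the whole slit plane by the maximum principle. By reflection the same holds for $\hat F_{22}$, and $\det\hat F=1$ then forces it for the other two entries. So eq.(\ref{f}) holds for $\hat f=\hat F_{12}/\hat F_{11}$. The first component of eq.(\ref{decay}) gives $|f-\hat f|\le e^{-2N\hat g+o(N)}$, and the claim follows.
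\end{itemize}

\head{VIII \; Appendix II \; Details for the absorber}

Let $w_0=-1$ and let the input be reduced. Here $a,c$ belong to $T$, and $(r,w)$ is the medium state after the pulse. We choose $R=R(x)$ so that
\begin{equation}
N\to\infty,\qquad N/R\to0,\qquad \log R+\max_{|z|\le2}\log\|F\|\le CN .
\label{choice}
\end{equation}
By eq.(\ref{type}) this holds if $R/\sqrt X$ tends to infinity slowly enough. For a regular input it holds with the choice made in Appendix I.

\begin{itemize}
\item{\bf Positivity far from the entrance}

By eq.(\ref{area}), $\theta(x)\le\tilde\theta$ and $\int_0^\infty(1+w)\,dx<\infty$. The state $(r,w)$ is uniformly Lipschitz in $x$, because $\|\partial_xq\|_{L^1}\le C$. Thus $w\to-1$ and $r\to0$.

The functions $a,c$ are locally bounded in $\zeta$, uniformly in $x$. For $\Im\zeta>0$ the equation $\partial_x\Psi=V\Psi$ gives $\partial_xc=i(\kappa/\Lambda-\gamma)c+o(1)$. The coefficient has a positive real part, so the bounded solution tends to zero. By Vitali's theorem,
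\begin{equation}
c\to0,\qquad aa^*\to1\qquad\text{locally uniformly in the $\zeta$-plane}.
\label{czero}
\end{equation}

Let ${\cal D}=\{\Im\zeta>0,\ |\zeta-\beta|>4\}$. The function $\kappa\lambda$ is analytic in $\kappa$ for $|\kappa|<1/2$ and real for real $\kappa$. Hence $|\Im(\kappa\lambda)|\le C|\Im\kappa|$ in ${\cal D}$. For a solution of $\partial_x\psi=V\psi$, the form $J=|\psi_1|^2-|\psi_2|^2$ satisfies
\[
\partial_xJ=-\frac{w\Im\kappa}{\Lambda}(|\psi_1|^2+|\psi_2|^2)-2\Im(\kappa\lambda)\Im(r\bar\psi_1\psi_2).
\]
Since $\Im\kappa<0$, there is $x_1$ such that $J$ strictly decreases for $x\ge x_1$, for all $\zeta\in{\cal D}$ and all non-zero solutions.

Put $E=(\Phi_0)_{11}(x)/(\Phi_0)_{11}(x_1)$. The solution $\psi=E\,(a,\lambda c)^{\rm T}$ tends to zero as $x\to\infty$, so $J(\psi)>0$. For $x\ge x_1$, therefore, $a$ has no zero in ${\cal D}$, and $f_1=\lambda c/a$ has modulus less than one.

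Enlarge $x_1$ so that, by eq.(\ref{czero}), $|a|\ge1/C$ on the boundary arc of ${\cal D}$. Then $1/a$ and the entries of $T/a$ are uniformly bounded on the boundary of ${\cal D}$. By eq.(\ref{type}), applied to $T$, and the minimum modulus theorem \cite{analysis}, they are at most $e^{o(|\zeta|)}$ on a sequence of large arcs. The Phragm\'en-Lindel\"of principle gives
\begin{equation}
|a|\ge1/C,\qquad\|T\|\le C|a|\qquad(\zeta\in{\cal D},\ x\ge x_1).
\label{PL}
\end{equation}

\item{\bf A bound for the output matrix}

Let $f_0$ be the value of $\lambda c^*/a$ at $x_1$; it is bounded in ${\cal D}$. A second solution is
\[
\chi=E^{-1}(\lambda c^*,a^*)^{\rm T}-f_0\psi,\qquad \chi(x_1)=(0,1/a(x_1))^{\rm T}.
\]
Monotonicity of $J$ gives $|\chi_2|\ge1/|a(x_1)|$, and $|f_2|<1$ for $f_2=\chi_1/\chi_2$. Since $\det(\psi,\chi)=1$,
\[
\psi_1\chi_2=\frac1{1-f_1f_2}.
\]
This function has a positive real part in ${\cal D}$, and at a fixed $\zeta$ it is bounded in $x$. Map ${\cal D}$ to a half plane by $\zeta-\beta+16/(\zeta-\beta)$. The Schwarz-Pick lemma yields $|\psi_1\chi_2|\le CR/y$ on the upper half of $|z|=2$. Hence $|a|\le CR\,|a(x_1)|/(y|E|)$ there.

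By eq.(\ref{factor}), $|a(x_1)|\le C\|F\|$ for large $\zeta$. Equations (\ref{choice}) and (\ref{PL}) and reflection now give $\log\|T\|\le CN+\log(1/|y|)$ on $|z|=2$. The singularity is integrable, so subharmonicity gives
\begin{equation}
\log\|T\|\le CN\qquad(|z|\le1).
\label{Tbound}
\end{equation}
For a regular input the same argument works in every fixed disc.

\item{\bf From the scale $R$ down to the area}

Let a dot denote $d/dz$, and define
\[
D=a^*\dot a-\lambda c^*\frac{d}{dz}(\lambda c).
\]
This function is entire, and $D^*=-D$ by eq.(\ref{form}). The same equation gives $D=\dot a/a-a\lambda c^*\dot f_1$. Inserting $a\lambda c^*=\psi_1\chi_1+f_0E^2a^2$, we get
\begin{equation}
D=G+H,\qquad G=\frac{\dot a}a-\frac{f_2\dot f_1}{1-f_1f_2},\qquad H=-f_0E^2a^2\dot f_1 .
\label{GH}
\end{equation}
Suppose $|z|\le1/2$, $y\ge8/R$ and $x\ge2x_1$. The disc of radius $y/2$ about $z$ lies in ${\cal D}$. By the Schwarz-Pick lemma the second term of $G$ is at most $|\dot f_1|/(1-|f_1|)\le C/y$. The harmonic function $\log|a|$ is $O(N)$ in that disc, and $a^2\dot f_1$ is bounded by Cauchy's inequality. Thus, for some $C_0>0$,
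\begin{equation}
|G|\le CN/y,\qquad|H|\le e^{N(C_0-h)},\qquad|D|\le e^{C_0N}.
\label{three}
\end{equation}
The last bound holds in the whole disc $|z|\le1/2$.

We show that in fact $D=O(N)$ near $z=0$. Put $K=C_0+1$ and $\delta=1/(40K)$. Take $z_0$ with $|z_0|\le\delta/4$ and $\Im z_0>0$, and let $y_1=\Im z_0+1/N$. With $t=z-z_0$ introduce the weight
\[
{\cal K}(t)=\exp\Big(-\frac{KNt^2}{\delta^2}-\frac{4iKNt}{\delta}\Big)\frac{\sin Nt}{Nt}.
\]
Express $D(z_0)$ as the Cauchy integral of $D{\cal K}/t$ around the rectangle $|\Re z|\le2\delta$, $-\delta\le y\le y_1$. On the top side write $D=G+H$, and move the integral containing $H$ up to $y=\delta$.

On the two vertical sides $\Re t^2\ge3\delta^2/2$, and everywhere $\Re t^2\ge-2\delta^2$. The last factor of ${\cal K}$ is at most $e^N$. In the upper part $h\ge y/(5\delta^2)=8Ky/\delta$. By eq.(\ref{three}) the vertical sides contribute $O(e^{-KN/2})$, and the sides $y=\pm\delta$ contribute $O(e^{-KN})$.

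Only the integral of $G{\cal K}/t$ on $y=y_1$ remains. On this line $\int|{\cal K}/t|\,|dt|\le C$. Hence $|D(z_0)|\le CN/|\Im z_0|$, and by $D^*=-D$ this also holds below the real axis. The maximum principle for $(z^2-\delta^2/16)D$ gives
\begin{equation}
|D|\le CN\qquad(|z|\le\delta/8).
\label{Dbound}
\end{equation}

By eq.(\ref{czero}), $\partial_\zeta\log a=D/R+o(1)$ on bounded sets of $\zeta$. This tends to zero, since $N/R\to0$. The path of Lemma 1 can be contracted through ${\cal D}$ to a fixed path that follows its boundary arc. Therefore $\theta(x)\to0$, and {\it Theorem 1 is proved}.

For small area, $a=1-i\zeta\theta/2+O(\theta^2)$ and $c=O(\theta)$ on bounded sets. Hence
\begin{equation}
\theta(x)=\frac{2iD(0)}{R}\,(1+o(1))=O(N/R).
\label{thetaD}
\end{equation}
For a regular input this is the upper bound $CX^{-1/3}$.

\item{\bf Lower bound}

Let the input be regular. Every sequence $x\to\infty$ has a subsequence on which $N^{-1}\log|a|$ converges to a harmonic function ${\cal U}\ge0$ in $y>0$, and $D/N$ converges in $|z|<\delta/8$. Where $h>C_0$, eqs.(\ref{GH}) and (\ref{three}) show that $D/N$ and $\dot a/(Na)$ have the same limit. So ${\cal U}$ continues harmonically through $z=0$, and eq.(\ref{thetaD}) gives
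\begin{equation}
\frac{R\,\theta(x)}{N}\to2\,\partial_y{\cal U}(0).
\label{slope}
\end{equation}
On the imaginary axis, for $8/R\le y\le\delta/8$, eqs.(\ref{GH})--(\ref{Dbound}) give $|\dot a/a|\le CN+C/y$. At the lower end $\log|a|=O(1)$, and $\log R=o(N)$. Hence ${\cal U}(0)=0$.

By eqs.(\ref{factor}) and (\ref{Tbound}), $\log\|\Phi\|\le CN$ on $|z|=1$, and therefore for all $|z|\ge1$. Then $F=\Phi^{-1}T\Phi_0$ and eq.(\ref{PL}) imply $g\le C+{\cal U}$ there. So ${\cal U}\not\equiv0$. Harnack's inequality gives $\partial_y{\cal U}(0)\ge{\cal U}(i)>0$. This proves Theorem 2(a) for the absorber.
\end{itemize}

\head{IX \; Appendix III \; Details for the amplifier and the exact coefficients}

The input is now regular, and $w_0=\pm1$. Put ${\cal L}=\max_{|z|=1}\log\|\Psi\|$. The {\it exponent} of a matrix or vector $M$ means the limit of $(\log\|M\|-{\cal L})/N$ along a subsequence.

On compact sets of $z\ne0$, the logarithmic norms of $\Psi$, $T$ and $\Phi$ differ by $O(N)$. Apply the maximum principle to $T$ inside the unit circle and to $\Phi$ outside. It shows that the three normalized functions are locally bounded above. Their maxima on the circle are bounded below. So every sequence $x\to\infty$ has a subsequence on which all three exponents exist. The exponent $\ell_T$ of $T$ is subharmonic also at $0$, and $\ell_\Phi$ also at $\infty$. It suffices to prove our statements along such subsequences.

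\begin{itemize}
\item{\bf Area as a winding number}

For a real interval $I$ outside the cut, let $\langle M\rangle_I$ be the increment of $\arg M_{11}$. By eq.(\ref{form}), the $11$ entry of a product is the product of the $11$ entries times a number with positive real part. Thus
\begin{equation}
\big|\langle M_1M_2\rangle_I-\langle M_1\rangle_I-\langle M_2\rangle_I\big|\le\pi,\qquad\langle M^{-1}\rangle_I=-\langle M\rangle_I .
\label{add}
\end{equation}
On the real arc from $\zeta=1$ through $\infty$ to $\zeta=-1$ define $\nu=\arg[\Phi_{11}/(\Phi_0)_{11}]$. It is continuous in $(x,\zeta)$, and we fix it to be zero at $x=0$. Equations (\ref{factor}) and (\ref{ends}) give
\begin{equation}
\nu|_{\zeta=\pm1}=\mp\tfrac12(\theta(x)-\tilde\theta).
\label{nu}
\end{equation}

{\bf Lemma 3.} {\it Let $M$ have the form {\rm(\ref{form})}, with $a,c$ analytic in $|z-z_0|\le3\delta$, where $z_0$ is real and $R$ is large. Suppose that, for some real $b_0,b_1$, the function $N^{-1}\log\|M\|-b_0-b_1\Re z$ is at most $\epsilon$ in this disc, and that its mean over $|z-z_0|\le\delta$ is at least $-\epsilon$. Then $|\langle M\rangle_I|\le C(\epsilon N+1)$ for $I\subset[z_0-\delta,z_0+\delta]$, with an absolute constant $C$. The same holds about infinity in the variable $1/z$.}

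{\it Proof.} Take a real segment of length $\delta/2$ in the small disc, away from the cut. Its harmonic measure in the large disc is bounded below on the small one. By the two constants theorem, our function is at least $-C\epsilon$ at some point $z_1$ of the segment. At that point $\|M\|=|a|$.

Multiply $a\,e^{-N(b_0+b_1z)}$ by a constant phase, to obtain a function $p$ with $p(z_1)\ge e^{-C\epsilon N}$ and $|p|\le e^{\epsilon N}$. We now use Backlund's device. By Jensen's formula, $p+p^*$ has at most $C\epsilon N$ zeros in the small disc. Between consecutive real zeros, $\arg p$ changes by at most $\pi$. $\Box$

\item{\bf Bounds for the amplifier}

For $|z|\le1$, eq.(\ref{add}) shows that the increment of $\nu$ is $\langle T\rangle-\langle F\rangle+O(1)$. For $|z|\ge1$ it is $\langle\Phi\rangle-\langle\Phi_0\rangle$. The last term is explicit, and Lemma 3 with a finite $\epsilon$ applies to the other three. All four are $O(N)$, so eq.(\ref{nu}) gives $\theta(x)=O(N)$.

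For the lower bound, note that the functions $a,c$ of $T$ have order at most $1/2$, by eq.(\ref{factor}) and Lemma 2. So $a$ is a constant times the product of its linear factors. Along the path of Lemma 1 each factor has a non-negative increment of argument, and each zero with $\Im\zeta>0$ contributes at least $\pi$. The number of these zeros is therefore at most $\theta(x)/\pi$.

Suppose that $\theta(x)=o(N)$ along a sequence. The Blaschke product ${\cal B}$ of these zeros then satisfies $N^{-1}\log|{\cal B}|\to0$. In the upper half plane $\log|a/{\cal B}|$ equals its Poisson integral, while $\log|T_{jk}|$ is at most its own. On the real axis $|T_{jk}|\le|a|$ outside the cut, and $|T_{jk}|\le1$ on it. Hence, on compact sets of $y>0$,
\[
\log\frac{\|T\|\,|{\cal B}|}{|a|}\le\frac CR\int_{-1}^1\log\frac1{|a|}\,d\zeta\le\frac{C\theta(x)}R .
\]
The last step follows from the Poisson-Jensen formula, since $|a(1)|=1$ and $\log|a|\le C\theta(x)$ for $|\zeta|\le4$. Thus $a$ alone has the exponent $\ell_T$ for $y>0$.

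The first component of $\Psi\eta$ is $-fa(\Phi_0)_{11}+\lambda c^*(\Phi_0)_{22}$. For $w_0=1$ the first term has exponent $\ell_T+h$ by eq.(\ref{f}), and the second at most $\ell_T-h$. On the other hand $\Psi\eta=\Phi F\eta$. Therefore $\ell_T+h\le\ell_\Phi-g$ for $y>0$. Since $\ell_\Phi$ is bounded above near infinity, the circular means of the even function $\ell_T$ tend to $-\infty$. This is impossible for a subharmonic function. Theorem 2(a) is proved.

\item{\bf Determination of the exponents}

Complex conjugation of eq.(\ref{mb}) reverses the signs of $\Omega$ and $\gamma$, so for part (b) we may assume $\Omega\ge0$. Then $g=\Re\sqrt{-z}$. Introduce
\[
S(z)=\frac{(1+z)^{3/2}}z=\frac1z+\frac32+\frac38z+\cdots,\qquad \dot S=\frac{(z-2)\sqrt{1+z}}{2z^2}.
\]
Let $\sigma=\Im S$ for $y>0$, continued as an even function of $y$. The function $S$ plays the role of the $g$-function of the steepest descent method \cite{methods}. We use it here as a comparison function for the maximum principle.

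Let $e_-$ be the basis vector with $\|\Phi_0e_-\|=e^{-Nh}$, and $e_+$ the other one. For $y>0$ let $A$ and $B$ be the exponents of $\Psi e_-$ and $\Psi\eta$. They are subharmonic or identically $-\infty$. We shall prove that
\begin{equation}
A=d_0+\sigma,\qquad B=d_0-\sigma
\label{AB}
\end{equation}
for a constant $d_0$.

For $0\le t\le1$ let $F_t$ be the matrix of the initial part of the input that carries the fraction $t$ of $P$. By Lemma 2 and eq.(\ref{decay}), the matrix $Z$ with columns $e^{-Ntg}F_te_-$ and $e^{Ntg}F_t\eta$ has norm at most $e^{o(N)}$. Its determinant is $1$ or $f$. By eq.(\ref{f}), multiplication by $Z$ does not change exponents. Hence $\Psi F_t^{-1}$ has the exponent
\begin{equation}
\ell_t=\max(A-tg,\;B+tg)\qquad(y>0).
\label{lt}
\end{equation}
By compactness, $\ell_t$ extends to an even subharmonic function on all of $z\ne0$.

Next put $\Theta=\exp(iw_0NS\sigma_3)$. Choose a connected symmetric neighborhood ${\cal V}$ of the interval $-1<z<2$, avoiding the cut of $S$, on whose upper half $\sigma<0$. The same argument, with $\sigma$ in place of $tg$, shows that $\Psi\Theta^{-1}$ has there the exponent
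\[
d=\max(A-\sigma,\;B+\sigma).
\]
Now $\Psi\Theta^{-1}=T(\Phi_0\Theta^{-1})$, and the last factor is analytic at $z=0$. So this exponent is subharmonic in all of ${\cal V}$.

Use the last formula to define $d$ for all $y>0$. Continue it evenly, and define it on the real axis as an upper limit. Off the axis it is subharmonic. Near each real $z_0$ there is a subharmonic function $\ell$ with $d=\ell+o(|z-z_0|)$ off the axis:

(i) For $-1<z_0<2$ take the exponent of $\Psi\Theta^{-1}$.

(ii) For $z_0=-1$ take $\ell_0$, since $\sigma=O(|z+1|^{3/2})$.

(iii) For $z_0\ge2$ take $\ell_t$ with $t=2\sqrt{z_0}\,\dot S(z_0)$. This is allowed, because $t^2=1-3/z_0+4/z_0^3\le1$. With this choice $\sigma-tg=O(|z-z_0|^2)$.

(iv) Near $z_0<-1$ both $\sigma$ and $g$ are harmonic, and $0<\sigma<g$. Hence $d=\max(\ell_0-\sigma,\ \ell_1-g+\sigma)$, which is subharmonic.

It follows that $d$ is subharmonic in the whole plane. To see this, let $p$ be harmonic in a disc, and let $d-p$ attain its maximum $d_1$ at an interior real point $z_0$. In each adjacent half disc, Hopf's lemma leaves two possibilities: either $d-p\equiv d_1$, or $d-p\le d_1-|y|/C$ near $z_0$. Suppose the second occurs in at least one half. Then the mean of $\ell-p$ on a circle of radius $\epsilon$ about $z_0$ is at most $d_1-\epsilon/C'+o(\epsilon)$, with $C'>0$. This contradicts subharmonicity, since $\ell(z_0)\ge d(z_0)$. So $d-p$ obeys the maximum principle for every $p$, as required.

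At infinity $|d-\ell_\Phi|\le|g-\sigma|\to0$. Thus $d$ is bounded above, and by Liouville's theorem it is a constant $d_0$.

The exponents of the two columns of $\Psi\Theta^{-1}$ are subharmonic in ${\cal V}$. They are mirror images of each other, and their maximum is $d_0$. By the maximum principle both equal $d_0$. In the upper half of ${\cal V}$, therefore, $\Psi e_\mp$ has exponent $d_0\pm\sigma$. Since $\sigma<0$ there, eq.(\ref{f}) gives $B=d_0-\sigma$. The subharmonic functions $A-\sigma$ and $B+\sigma$ thus attain their upper bound $d_0$, and eq.(\ref{AB}) follows.

\item{\bf Coefficient for the absorber}

For $w_0=-1$ we have $\|\Psi e_-\|=|a|e^{-Nh}$ in ${\cal D}$. By eq.(\ref{AB}), the function ${\cal U}$ of Appendix II differs by a constant from $\sigma+h=\Im(S-1/z)$. Hence $\partial_y{\cal U}(0)=3/8$. Equation (\ref{slope}) gives $\theta\simeq3N/(4R)=3N^2/(2X)$, which is eq.(\ref{abs law}).

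\item{\bf Coefficient for the amplifier, and the phase}

Write $[\,\cdot\,]_I$ for the increment of a function on $I$. On bounded intervals,
\begin{equation}
\langle F_t\rangle_I=-tN\,[\Re\sqrt z\,]_I+o(N).
\label{Fphase}
\end{equation}
Indeed, $(F_t)_{11}$ has order at most $1/2$. By Lemma 1 it has finitely many zeros with $y\ge0$, and they contribute $O(1)$. The sum $N^{-1}\sum1/(z_j-z)$ over the other zeros has a positive imaginary part for $y>0$, and by Lemma 2 it tends to $it/(2\sqrt z)$. Its boundary measure therefore converges weakly. The limit has no atoms, which gives eq.(\ref{Fphase}).

By eqs.(\ref{AB}) and (\ref{lt}), $\ell_t=d_0+|\sigma-tg|$. We apply Lemma 3 to compact parts of three intervals.

On $-1<z<2$ the exponent of $\Psi\Theta^{-1}$ is constant, so $\langle\Psi\Theta^{-1}\rangle=o(N)$.

On $z>2$ divide the range into pieces of length $\delta$, and on each choose $t$ as in (iii). Then $\ell_t=d_0+O(\delta^2)$ nearby. Equations (\ref{add}) and (\ref{Fphase}) give $\langle\Psi\rangle=-N[S]+O(\delta^2N)+o(N)$ on each piece. Summing, and letting $\delta\to0$ after $N\to\infty$, we get $\langle\Psi\rangle=-N[S]+o(N)$.

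On $z<-1$ the exponent $\ell_0=d_0+\sigma$ is smooth and even in $y$. On each small disc it is linear in $\Re z$ up to $O(\delta^2)$. The same summation gives $\langle\Psi\rangle=o(N)$.

The $\delta$-neighborhoods of $z=-1$ and $z=2$ contribute $O(\delta N)$, by Lemma 3 for $\Psi$. The set $|z|>1/\delta$ contributes $O(\delta^{1/2}N)$, by Lemma 3 for $\Phi$. Since $\Phi=\Psi F^{-1}$, the increments of $\nu/N$ tend to those of
\[
\begin{cases}
w_0(S-1/z)+\Re\sqrt z,&-1<z<2,\\
\sqrt z-S-w_0/z,&z>2,\\
-w_0/z,&z<-1 .
\end{cases}
\]
The points $\zeta=\pm1$ tend to $z=0$ from the two sides, and $S(2)=3\sqrt3/2$. Therefore
\[
\frac{\nu|_{\infty}-\nu|_{\zeta=1}}N\to(1+w_0)\frac{3\sqrt3}2-\frac32w_0,\qquad
\frac{\nu|_{\zeta=-1}-\nu|_{\infty}}N\to\frac32w_0 .
\]
Adding these and using eq.(\ref{nu}), we obtain $\theta(x)/N\to\frac{3\sqrt3}{2}(1+w_0)$. For $w_0=1$ this is eq.(\ref{amp law}).

Finally, cut off the input at a time $\tau$ inside the pulse; it remains regular. By eq.(\ref{mb}), the vector $\sqrt{\omega_R}\,(e^{i\phi/2},e^{-i\phi/2})^{\rm T}$ solves $\partial_x\psi=V\psi$ at $\zeta=\infty$. Since $|\Phi_{12}|<|\Phi_{11}|$ there,
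\[
\phi(x,\tau)+\gamma w_0x=2\nu|_\infty+O(1)=\theta(x,\tau)-3w_0N+o(N).
\]
This is eq.(\ref{phase law}), and {\it Theorem 2 is proved}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{yoshimura}
M. Yoshimura, {\it Light Propagation and Paired Superradiance in Coherent Medium}, arXiv:1012.1061 (2010).

\bibitem{narducci}
L.M. Narducci, W.W. Eidson, P. Furcinitti and D.C. Eteson, {\it Phys. Rev.} {\bf A16}, 1665 (1977).

\bibitem{poluektov}
E.M. Belenov and I.A. Poluektov, {\it Sov. Phys. JETP} {\bf 29}, 754 (1969).

For a review, I.A. Poluektov, Yu.M. Popov and V.S. Roitberg, {\it Usp. Fiz. Nauk} {\bf 114}, 97 (1974). For phase modulation, the same authors, {\it Sov. J. Quantum Electron.} {\bf 7}, 362 (1977).

\bibitem{steudel-kaup}
H. Steudel and D.J. Kaup, {\it J. Mod. Opt.} {\bf 43}, 1851 (1996).

\bibitem{lax}
D.J. Kaup, {\it Physica} {\bf D6}, 143 (1983); H. Steudel, {\it Physica} {\bf D6}, 155 (1983).

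\bibitem{kamchatnov}
A.M. Kamchatnov and H. Steudel, {\it Phys. Lett.} {\bf A226}, 355 (1997).

\bibitem{shg}
D.J. Kaup, {\it Stud. Appl. Math.} {\bf 59}, 25 (1978); D.J. Kaup and H. Steudel, {\it Inverse Problems} {\bf 17}, 959 (2001).

A. Sakhnovich, {\it Second harmonic generation: Goursat problem on the semi-strip and explicit solutions}, arXiv:nlin/0402055. The analogue of eq.(\ref{factor}) and the monotonicity of an indefinite form are used there for the unsaturated system.

\bibitem{psr}
M. Yoshimura, N. Sasao and M. Tanaka, {\it Dynamics of two-photon paired superradiance}, arXiv:1203.5394; M. Yoshimura and N. Sasao, {\it Two-photon paired solitons supported by medium polarization}, arXiv:1403.5048; Z. Bai et al., {\it Vacuum-Triggered Instability in Paired Superradiance}, arXiv:2605.23528.

\bibitem{analysis}
For the compactness theorem, L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer (1983), Theorem 4.1.9.

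For the other classical tools, B.Ya. Levin, {\it Lectures on Entire Functions}, AMS (1996); T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press (1995).

\bibitem{methods}
For $g$-functions, P. Deift, S. Venakides and X. Zhou, {\it Int. Math. Res. Not.} {\bf 1997}, no. 6, 285.

Cube root asymptotics of a similar kind are known for the degenerate third Painlev\'e equation, and served as a guide: A.V. Kitaev and A.H. Vartanian, {\it Inverse Problems} {\bf 20}, 1165 (2004).

The use of limits of subharmonic functions follows the approach to value distribution of A. Eremenko and M. Sodin, {\it St. Petersburg Math. J.} {\bf 3}, 109 (1992). No result of these three papers is assumed in our proofs.

\end{thebibliography}
\end{document}
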